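\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sE{{\mathcal E}}\def\sF{{\mathcal F}}\def\sX{{\mathcal X}}
\def\bE{{\mathbb E}}\def\bG{{\mathbb G}}\def\bP{{\mathbb P}}\def\bR{{\mathbb R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\capl}{(\operatorname{cap}_{\le})}
\newcommand{\PI}{\operatorname{PI}(\Psi)}
\newcommand{\HK}{\operatorname{HK}(\Psi)}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title{\bf Quasisymmetry and heat kernel estimates\\ by the length--area method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Murugan proved that a good embedding of a planar graph of polynomial growth is quasisymmetric exactly when the graph has sub-Gaussian heat kernel bounds with spectral dimension two, and he gave two further equivalent conditions. We give an elementary proof of the whole equivalence. Its one planar tool is a length--area inequality. It uses no Harnack inequality, no Poincar\'e inequality for the embedding, and no general characterization of heat kernel estimates.

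\vskip.2cm
\noindent{\it Keywords:} Quasisymmetry, Circle packing, Length--area method, Sub-Gaussian estimate.
\vskip.2cm
\noindent{\it Subject Classification (MSC 2020):} 60J45, 30L10, 52C26.
\end{abstract}

\section{Introduction}

The classical length--area principle says that a function of small Dirichlet energy on a planar annulus is nearly constant on one of the concentric circles. In this work we show that this principle suffices to prove the theorem of Murugan \cite{Mur1} that links quasisymmetric embeddings of planar graphs to heat kernel estimates.

\begin{definition}[\cite{TV}]
Two metrics $\rho,\rho'$ inducing the same topology on a set are \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$, called a \emph{distortion function}, with
\[
\frac{\rho'(x,a)}{\rho'(x,b)}\le \eta\left(\frac{\rho(x,a)}{\rho(x,b)}\right)\qquad\text{for all $x,a,b$ with $x\ne b$.}
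\]
This is an equivalence relation.
\end{definition}

Let $\bG=(V_\bG,E_\bG)$ be a connected simple graph with graph metric $d_\bG$. It has \emph{polynomial growth with exponent $d$} if every ball of radius $r\ge1$ has between $C^{-1}r^d$ and $Cr^d$ vertices. The degrees are then bounded, and $d\ge1$.

\begin{definition}
The simple random walk $(Y_n)$ on such a graph satisfies the \emph{sub-Gaussian estimate with walk dimension $d_w$} if there are $c,C>0$ such that, for all vertices $x,y$ and with $R=d_\bG(x,y)$,
\begin{align*}
\bP_x(Y_n=y)&\le Cn^{-d/d_w}e^{-c(R^{d_w}/n)^{1/(d_w-1)}}, && n\ge1,\\
\bP_x(Y_n=y)+\bP_x(Y_{n+1}=y)&\ge cn^{-d/d_w}e^{-C(R^{d_w}/n)^{1/(d_w-1)}}, && n\ge1\vee R.
\end{align*}
The \emph{spectral dimension} is $2d/d_w$.
\end{definition}

The main theorem, \cite[Theorem 6.2]{Mur1}, is an equivalence of four conditions on the cable system of $\bG$. We restate it as Theorem \ref{t:main}, once the notation is in place. Here we state its consequence for circle packings. By He and Schramm \cite{HS}, a one-ended planar triangulation of bounded degree has a circle packing whose carrier is $\bR^2$ if the walk is recurrent, and the open unit disc if it is transient. Let $d_{\rm CP}$ be the Euclidean distance between the centres in this packing.

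\begin{theorem}[{\cite[Theorem 1.4]{Mur1}}]\label{t:cp}
For a one-ended planar triangulation of polynomial growth with exponent $d$, the following are equivalent.
\begin{enumerate}[(a)]
\item The metrics $d_{\rm CP}$ and $d_\bG$ are quasisymmetric.
\item The simple random walk satisfies the sub-Gaussian estimate with $d_w=d$.
\end{enumerate}
\end{theorem}

We describe the earlier proofs. Both directions in \cite{Mur1} rest on the Poincar\'e inequality for good embeddings due to Angel, Barlow, Gurel-Gurevich and Nachmias \cite{ABGN}. In one direction it gives the Loewner property, and then quasisymmetry by the method of Heinonen and Koskela \cite{HK}. In the other it gives a parabolic Harnack inequality by Sturm's theorem \cite{St}. The elliptic Harnack inequality and capacity bounds are then moved to the graph metric as in \cite{BM}, and the characterization of heat kernel estimates in \cite{BBK} is applied. One implication of the theorem, the case of the resistance conjecture that it contains, has since been proved without planarity, by Murugan \cite{Mur2} under slow volume growth and by Eriksson-Bique \cite{EB} in general. These proofs also end with a general characterization of heat kernel estimates, and they do not concern the embedding.

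Our proof of Theorem \ref{t:main} uses none of these results. Beyond the existence of the cable process and its heat kernel, it needs only the spectral theorem and the strong Markov property. The main new step is that quasisymmetry gives
\begin{equation}\label{e:intro}
|u(x)-u(y)|^2\le C\left(\sE(u,u)+r^d\|\Delta u\|_2^2\right)
\end{equation}
for $x,y$ within graph distance $r\ge1$, with a small constant when the distance is much less than $r$. This is an analogue of the embedding of $H^2(\bR^2)$ into the continuous functions. When the spectral dimension is less than two, the energy alone controls oscillations, and Barlow, Coulhon and Kumagai \cite{BCK} deduce heat kernel bounds from that. In spectral dimension two such control fails by a logarithm. The second term in \eqref{e:intro} restores it, and for solutions of the heat equation the spectral theorem bounds that term as easily as the first.

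Several ideas are borrowed. Length--area arguments for packings go back to \cite{RS,HS}, and they give equicontinuity of discrete harmonic functions in \cite{Sko,GJN}. The geometric configurations in Sections \ref{s:aqc} and \ref{s:qs} are those of \cite{HK,Mur1}, with cutoff functions in place of modulus. Bounding energy from below by means of a curve inside a level set is the idea behind \cite{Mur2}, and the dyadic sum in Lemma \ref{l:escape} is a simple relative of the potential estimates in \cite{KM}. Standard arguments are credited where they occur, and are written out.

The paper is organized as follows. Section \ref{s:prelim} contains definitions and elementary facts. Section \ref{s:aqc} derives annular quasi-convexity from the Poincar\'e inequality and the capacity bound. Section \ref{s:la} proves the length--area inequality, and Section \ref{s:qs} deduces quasisymmetry. Section \ref{s:hk} proves \eqref{e:intro} and the two theorems.

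\section{Preliminaries}\label{s:prelim}

Throughout, $\bG$ has polynomial growth with exponent $d$. The positive constants $c,C$ may change from line to line. They depend only on the constants in the hypotheses in force.

\subsection{Cable system and cable process}

The \emph{cable system} $\sX$ is the metric graph in which each edge of $\bG$ is an interval of length one. Let $d_1$ be its path metric, $B(x,r)$ its open balls and $\mu$ its length measure. It is an unbounded geodesic space with compact closed balls. Put
\[
V(r)=r\vee r^d,\qquad \Psi(r)=(r\wedge1)V(r).
\]
Then $\mu(B(x,r))\asymp V(r)$ for all $x\in\sX$ and $r>0$, and $\Psi(r)=r^2\vee r^d$ when $d\ge2$. The functions $V(r)/r$ and $\Psi(r)/r$ are nondecreasing, and $V(r)/r^d$ is nonincreasing.

Let $\sF$ consist of the continuous functions $f$ that are absolutely continuous on each edge and have $f,f'\in L^2(\mu)$. Write
\[
\sE(f,g)=\int_\sX f'g'\,d\mu,\qquad \sE(f;A)=\int_A|f'|^2\,d\mu,\qquad \sE(f)=\sE(f;\sX).
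\]
If $f\in\sF$ and $U$ is a bounded component of $\{f>\lambda\}$, then $(f-\lambda)\one_U\in\sF$, with derivative $f'\one_U$. The Cauchy--Schwarz inequality along a geodesic gives
\begin{equation}\label{e:1d}
|f(x)-f(y)|^2\le d_1(x,y)\,\sE(f).
\end{equation}

Let $\Delta$ be the generator, so that $\sE(u,f)=-\int f\Delta u\,d\mu$ for $u\in\Dom(\Delta)$ and $f\in\sF$. The semigroup $P_t=e^{t\Delta}$ is that of a conservative diffusion $(X_t)$, the \emph{cable process}, and it has a continuous symmetric kernel $p_t(x,y)$; see \cite{BB,Fol}. The function $u=p_t(x,\cdot)$ equals $P_{t/2}g$, where $g=p_{t/2}(x,\cdot)$ and $\|g\|_2^2=p_t(x,x)$. Since $(s+s^2)e^{-s}\le1$ for $s\ge0$, the spectral theorem gives
\begin{equation}\label{e:spec}
t\,\sE(u)+t^2\|\Delta u\|_2^2\le p_t(x,x)\qquad\text{for } u=p_t(x,\cdot).
\end{equation}

\subsection{Capacity, Poincar\'e and heat kernel bounds}

A \emph{cutoff} for $B(x,r)\subset B(x,R)$ is a function $\varphi\in\sF$ with values in $[0,1]$ that equals $1$ on $B(x,r)$ and $0$ off $B(x,R)$. Set
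\[
\Phi(R,t)=\sup_{s>0}\left(\frac Rs-\frac t{\Psi(s)}\right).
\]
This function is nonnegative, nondecreasing in $R$ and nonincreasing in $t$. The monotonicity of $\Psi(s)/s$, and the choice $s=r$, give respectively
\begin{equation}\label{e:Phi}
\Phi(r,\Psi(r))\le1,\qquad \Phi(R,\Psi(r))\ge R/r-1.
\end{equation}

\begin{definition}
Each of the following conditions asks for constants $C,M\ge2$ that work for all $x,y\in\sX$.
\begin{description}
\item[$\capl$:] For $r\ge1$ there is a cutoff $\varphi$ for $B(x,r)\subset B(x,Mr)$ with $\sE(\varphi)\le C$.
\item[$\PI$:] For $r>0$ and $f\in\sF$, with $f_B$ the mean of $f$ over $B=B(x,r)$,
\[
\int_B|f-f_B|^2\,d\mu\le C\,\Psi(r)\,\sE(f;B(x,Mr)).
\]
\item[$\HK$:] For $r>0$ and $t=\Psi(r)$,
\[
\frac{C^{-1}}{V(r)}\,e^{-\Phi(Cd_1(x,y),t)}\le p_t(x,y)\le\frac{C}{V(r)}\,e^{-\Phi(d_1(x,y)/C,t)}.
\]
\end{description}
\end{definition}
In \cite{Mur1} the constants of the prefactors in $\HK$ multiply $t$ inside $\Psi^{-1}$. The two forms agree because $V(\Psi^{-1}(t))=\sqrt t\vee t$. The next lemma is the usual series law.

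\begin{lemma}\label{l:series}
Assume $\capl$. For each $\varepsilon>0$ there is $K_\varepsilon>1$ such that, for all $x\in\sX$ and $r>0$, some cutoff for $B(x,r)\subset B(x,K_\varepsilon r)$ has energy at most $\varepsilon/(r\wedge1)$.
\end{lemma}
\begin{proof}
For every $r>0$ there is a cutoff for $B(x,r)\subset B(x,Mr)$ with energy at most $C/(r\wedge1)$. For $r<1$, take $(2-d_1(x,\cdot)/r)_+\wedge1$. Average these cutoffs over the radii $r,Mr,\dots,M^{n-1}r$. Their derivatives live on disjoint annuli, so the average has energy at most $C/(n(r\wedge1))$.
\end{proof}

\subsection{Embedding planar graphs}

\begin{definition}[\cite{ABGN}]
An embedding of $\bG$ in $\bR^2$ with straight, non-crossing edges is \emph{good} if, for some $\alpha>0$, all faces are convex polygons with angles at most $\pi-\alpha$, and the ratios of lengths of adjacent edges are uniformly bounded. Its \emph{carrier} is the union of the closed faces.
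\end{definition}

We consider good embeddings with carrier $\bR^2$, so the closed faces form a locally finite tiling of the plane. We identify $\sX$ with the union of the embedded edges, affinely on each edge. Let $\ell(e)$ be the Euclidean length of the edge $e$, let $d_\ell$ be the resulting path metric on $\sX$, and let $\ell_x$ be the length of a shortest edge containing $x$. Faces $F$ are closed, and $\delta_F$ is the Euclidean diameter of $F$. Open Euclidean discs are written $D(z,s)$. The following facts are essentially in \cite[Section 2]{ABGN}.

\begin{lemma}\label{l:geom}
\begin{enumerate}[(i)]
\item A face $F$ has at most $N=2\pi/\alpha$ sides, each of length at least $c\delta_F$. Its area is at least $c\delta_F^2$.
\item $|x-y|\le d_\ell(x,y)\le C|x-y|$ for all $x,y\in\sX$.
\item $|x-y|\ge c\,\ell_x\,(d_1(x,y)\wedge1)$ for all $x,y\in\sX$, and $|x-y|\le C\ell_x\,d_1(x,y)$ if $d_1(x,y)\le1$.
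\end{enumerate}
\end{lemma}
\begin{proof}
(i) The exterior angles sum to $2\pi$. So there are at most $N$ sides, and all are comparable to $\delta_F$. If $F$ has an angle $\theta$, it lies in a strip of width $\theta\delta_F$. Every side then makes an angle at most $C\theta$ with the strip, so every angle of $F$ is within $C\theta$ of $0$ or $\pi$. The largest angle lies in $[\pi/3,\pi-\alpha]$, whence $\theta\ge c$. Two adjacent sides therefore span a triangle of area at least $c\delta_F^2$.

(ii) The first inequality is clear. For the second, cut the segment $[x,y]$ into pieces, each with both ends on the boundary of one face. Thus we may assume $x,y\in\partial F$. If they lie on equal or adjacent sides, use the lower bound on angles. Otherwise, let $L$ be the line through a side containing $x$. The far ends of the two neighbouring sides are at distance at least $c\delta_F$ from $L$, and by convexity so is $y$. Hence $d_\ell(x,y)\le N\delta_F\le C|x-y|$.

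(iii) All edges within $d_1$-distance $1$ of $x$ have length comparable to $\ell_x$. This gives both bounds for $d_\ell$, and (ii) finishes the proof.
\end{proof}

\section{Annular quasi-convexity at large scales}\label{s:aqc}

\begin{definition}
The space $(\sX,d_1)$ is \emph{annular quasi-convex at large scales} if there are $R_L,C_L\ge1$ such that, for all $x\in\sX$ and $r\ge R_L$, any two points of $B(x,2r)\setminus B(x,r)$ are joined by a curve in $B(x,C_Lr)\setminus B(x,r/C_L)$.
\end{definition}

\begin{prop}\label{p:aqc}
If $\PI$ and $\capl$ hold, then $(\sX,d_1)$ is annular quasi-convex at large scales.
\end{prop}
\begin{proof}
Let $\varepsilon>0$, $K=K_\varepsilon$ and $r\ge2K$. By Lemma \ref{l:series} there are cutoffs $\varphi_1$ for $B(x,3r)\subset B(x,3Kr)$ and $\varphi_2$ for $B(x,r/(2K))\subset B(x,r/2)$, each of energy at most $\varepsilon$. Put $\varphi=\varphi_1-\varphi_2$.

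Let $y,z\in B(x,2r)\setminus B(x,r)$. Then $\varphi=1$ on the connected sets $B(y,r/2)$ and $B(z,r/2)$. Let $U$ be the component of $\{\varphi>0\}$ containing $y$. If $z\notin U$, then $\varphi\one_U$ equals $1$ on the first ball and $0$ on the second, and has energy at most $2\varepsilon$. Now $\PI$ on $B(x,3r)$ gives $cr^d\le C\varepsilon r^d$, which is false for a small fixed $\varepsilon$. So $y$ and $z$ are joined by a curve in $U\subset B(x,3Kr)\setminus B(x,r/(2K))$.
\end{proof}

\section{Length--area inequality for good embeddings}\label{s:la}

From now on we fix a good embedding with carrier $\bR^2$. For $z\in\bR^2$ and $t>0$, let $S(z,t)\subset\sX$ be the union of the boundaries of the faces that meet the circle $\partial D(z,t)$. It contains $\sX\cap\partial D(z,t)$. It is connected, because these finitely many closed faces cover the circle, and distinct faces meet only in boundary points.

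\begin{lemma}\label{l:la}
Let $z\in\bR^2$, $0<a<b$ and $A=\bigcup_{a<t<b}S(z,t)$. If $f\in\sF$ has oscillation at least $h>0$ on $S(z,t)$ for every $t\in(a,b)$, then
\[
\sE(f;A)\ge c\,(1-a/b)^2h^2 .
\]
\end{lemma}
\begin{proof}
Since $S(z,t)$ is connected, $h\le\sum\int_{\partial F}|f'|\,d\mu$, where the sum is over the faces meeting $\partial D(z,t)$. For a given $F$, the radii $t\in(a,b)$ for which this happens form an interval of length at most $\delta_F\wedge b$. Integrating in $t$ and using the Cauchy--Schwarz inequality, we obtain
\[
h(b-a)\le\sum_F(\delta_F\wedge b)\int_{\partial F}|f'|\,d\mu\le\Big(\sum_F(\delta_F\wedge b)^2\Big)^{1/2}\big(2N\sE(f;A)\big)^{1/2},
\]
where $F$ runs over the faces meeting one of the circles. Shrink each such $F$ by the factor $(\delta_F\wedge b)/\delta_F$ about a point of $F\cap D(z,b)$. The result lies in $F\cap D(z,2b)$ and has area at least $c(\delta_F\wedge b)^2$. Hence $\sum_F(\delta_F\wedge b)^2\le Cb^2$.
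\end{proof}

\section{Quasisymmetry of good embeddings}\label{s:qs}

\begin{theorem}\label{t:qs}
If $(\sX,d_1)$ is annular quasi-convex at large scales and $\capl$ holds, then $d_1$ and $d_\ell$ are quasisymmetric.
\end{theorem}

We use a variant of the standard passage from weak quasisymmetry to quasisymmetry; compare \cite{TV} and \cite[Theorem 10.19]{Hei}.

\begin{lemma}\label{l:weak}
Suppose there are $M,H\ge1$ such that
\begin{equation}\label{e:weak}
M d_1(x,y)\le d_1(x,z)\quad\Longrightarrow\quad|x-y|\le H|x-z|
\end{equation}
for all $x,y,z\in\sX$ with $d_1(x,y)\ge1$. Then $d_1$ and $d_\ell$ are quasisymmetric.
\end{lemma}
\begin{proof}
By Lemma \ref{l:geom}(iii), after increasing $H$, \eqref{e:weak} also holds when $d_1(x,y)<1$. Let $\omega(\tau)$ be the supremum of $|x-a|/|x-b|$ over triples with $x\ne b$ and $d_1(x,a)\le\tau d_1(x,b)$. It suffices to show that $\omega$ is finite and $\omega(0+)=0$. The nondecreasing function $\omega$ then lies below a distortion function, and Lemma \ref{l:geom}(ii) applies.

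Given such a triple, divide a geodesic from $x$ to $a$ into $n=\lceil2M\tau\rceil$ equal parts, by points $x=x_0,\dots,x_n=a$. Put $q_i=|x_i-x|+|x-b|$. One of $x,b$ is at $d_1$-distance at least $d_1(x,b)/2\ge Md_1(x_i,x_{i+1})$ from $x_i$. So \eqref{e:weak} gives $|x_{i+1}-x_i|\le Hq_i$, and $q_{i+1}\le(1+H)q_i$. Thus $\omega(\tau)\le(1+H)^n$.

Now let $Q=\omega(1)\ge1$ and $\tau=2^{-k}$. On a geodesic from $x$ to $b$ choose $y_1,\dots,y_k$ with $d_1(x,y_j)=2^{-j}d_1(x,b)$. For $i<j$ we have $d_1(x,a)\le d_1(x,y_j)\le d_1(y_i,y_j)$, so $|x-a|\le Q^2|y_i-y_j|$. The $k$ discs $D(y_j,|x-a|/(2Q^2))$ are therefore disjoint, and they lie in $D(x,2Q|x-b|)$. Comparing areas gives $\omega(2^{-k})\le4Q^3/\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:qs}]
Let $\varepsilon>0$ and $M=R_L\vee C_LK_\varepsilon$. Suppose $r=d_1(x,y)\ge1$ and $d_1(x,z)\ge Mr$. Take a cutoff $\varphi$ for $B(x,r)\subset B(x,K_\varepsilon r)$ with $\sE(\varphi)\le\varepsilon$. Then $\varphi=1$ on a geodesic from $x$ to $y$.

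Choose points $z_0=z,z_1,z_2,\dots$ with $d_1(x,z_j)=(3/2)^jd_1(x,z)$. Annular quasi-convexity, with radius $d_1(x,z_j)$, joins $z_j$ to $z_{j+1}$ outside $B(x,K_\varepsilon r)$. So $\varphi=0$ on a curve from $z$ that is unbounded in $\sX$, and hence in the plane.

If $|x-y|>2|x-z|$, both curves meet $\partial D(x,t)$ whenever $|x-y|/2<t<|x-y|$. Lemma \ref{l:la} then gives $\varepsilon\ge c/4$. For a small fixed $\varepsilon$ this proves \eqref{e:weak} with $H=2$.
\end{proof}

\section{Heat kernel bounds using quasisymmetry}\label{s:hk}

\begin{theorem}[{\cite[Theorem 6.2]{Mur1}}]\label{t:main}
Suppose $\bG$ has polynomial growth with exponent $d$, and fix a good embedding of $\bG$ with carrier $\bR^2$. The following are equivalent.
\begin{enumerate}[(a)]
\item $d_1$ and $d_\ell$ are quasisymmetric.
\item $\HK$ holds.
\item $\PI$ and $\capl$ hold.
\item $(\sX,d_1)$ is annular quasi-convex at large scales, and $\capl$ holds.
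\end{enumerate}
\end{theorem}

\begin{remark}\label{r:d}
Testing $\PI$ with $(r-d_1(x,\cdot))_+$ gives $r^2\le C\Psi(r)$. So the four conditions force $d\ge2$, and then our $\Psi$ is the function $r^2\vee r^d$ of \cite{Mur1}. That formula presupposes $d\ge2$, as in \cite[Proposition 3.4]{Mur1}. Indeed, a triangulated half-infinite tube has $d=1$ and satisfies (c) with $r^2\vee r$ in place of $\Psi$, but it fails (d). With our definition of $\Psi$ no restriction on $d$ is needed.
\end{remark}

We begin by moving Lemma \ref{l:la} to the metric $d_1$.

\begin{lemma}\label{l:transfer}
Assume (a). Then $\capl$ holds, and there is $K>1$ such that the following hold for all $x\in\sX$, $f\in\sF$ and $h>0$.
\begin{enumerate}[(i)]
\item Let $r>0$. If $f=0$ off $B(x,2r)$, and $f=h$ on a curve from $x$ to $\sX\setminus B(x,r)$, then $\sE(f)\ge ch^2$.
\item Let $r\ge1$. If two curves $\gamma_1,\gamma_2$ join $B(x,r)$ to $\sX\setminus B(x,Kr)$, and $\min_{\gamma_1}f-\max_{\gamma_2}f\ge h$, then $\sE(f;B(x,Kr)\setminus B(x,r))\ge ch^2$.
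\end{enumerate}
\end{lemma}
\begin{proof}
By (a) and Lemma \ref{l:geom}(ii), there is a distortion function $\eta$ such that, for $x\ne y$ and $\lambda>0$,
\begin{equation}\label{e:balls}
\begin{aligned}
B(x,\lambda d_1(x,y))&\subset D(x,\eta(\lambda)|x-y|),\\
\sX\cap D(x,\lambda|x-y|)&\subset B(x,\eta(\lambda)d_1(x,y)).
\end{aligned}
\end{equation}
Put $H=\eta(2)$ and $K=H(N+1)+N$.

(i) Take $y$ on the curve with $d_1(x,y)=r$. Put $s=|x-y|$ and $z=x-H(y-x)$. By \eqref{e:balls}, $f=0$ off $D(x,Hs)$. For $Hs<t<(H+1)s$, the circle $\partial D(z,t)$ separates $x$ from $y$, so it meets the curve. It also has a point outside $D(x,Hs)$. By convexity, a face containing that point has a vertex outside $D(x,Hs)$. So $f$ takes both values $h$ and $0$ on $S(z,t)$, and Lemma \ref{l:la} applies.

(ii) Now put $s=\max\{|x-y|:d_1(x,y)\le r+N\}$. By \eqref{e:balls}, $\sX\cap D(x,2s)\subset B(x,H(r+N))$. Let $s<t<2s$. Both curves meet $\partial D(x,t)$, and every $w\in\sX\cap\partial D(x,t)$ satisfies
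\[
r+N<d_1(x,w)<H(r+N).
\]
A face that meets this circle has a boundary point on it, for otherwise its interior would contain the circle, and so contain $x$. Face boundaries have $d_1$-diameter at most $N$. Hence $S(x,t)\subset B(x,Kr)\setminus B(x,r)$, and Lemma \ref{l:la} applies.

Finally, with $r$ and $s$ as in (ii), $\varphi=(2-|x-\cdot|/s)_+\wedge1$ is a cutoff for $B(x,r)\subset B(x,Kr)$. It satisfies $|\varphi'|\le\ell(e)/s$ on each edge $e$. By \eqref{e:balls} and convexity, every face that meets $B(x,Kr)$ lies in $D(x,\eta(K+N)s)$. Summing over these faces and comparing areas, we get $\sE(\varphi)\le Ns^{-2}\sum_F\delta_F^2\le C$.
\end{proof}

A harmonic function obeys the maximum principle: from any point one can travel far without letting the function drop. The next lemma bounds the drop for a general function.

\begin{lemma}\label{l:escape}
Assume (a). For $u\in\Dom(\Delta)$, $x\in\sX$ and $r>0$, let
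\[
m(r)=\sup\big\{\min\nolimits_\gamma u:\ \gamma\text{ is a curve from $x$ to }\sX\setminus B(x,r)\big\}.
\]
Then $m(r)\ge u(x)-CV(r)^{1/2}\|\Delta u\|_2$.
\end{lemma}
\begin{proof}
Suppose $0<h<m(r)-m(2r)$. There is a curve $\gamma$ from $x$ to $\sX\setminus B(x,r)$ on which $u>m(2r)+h$. Let $U$ be the component of $\{u>m(2r)\}$ containing $\gamma$. It is path connected, so $U\subset B(x,2r)$ by the definition of $m(2r)$. The function
\[
f=\big((u-m(2r))\one_U\big)\wedge h
\]
satisfies the hypothesis of Lemma \ref{l:transfer}(i), and $|f'|^2=u'f'$ almost everywhere. Therefore
\[
ch^2\le\sE(f)=\sE(u,f)=-\int f\Delta u\,d\mu\le h\,\mu(B(x,2r))^{1/2}\|\Delta u\|_2 .
\]
It follows that $m(r)-m(2r)\le CV(r)^{1/2}\|\Delta u\|_2$ for every $r>0$. Sum this over the radii $2^{-k}r$, $k\ge1$. We have $V(2^{-k}r)\le2^{-k}V(r)$, and $m(0+)=u(x)$ by continuity.
\end{proof}

We can now prove \eqref{e:intro}, in a form that covers all scales. For $u\in\Dom(\Delta)$, $r>0$ and $t=\Psi(r)$, set
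\[
[u]_r^2=\frac{t\,\sE(u)+t^2\|\Delta u\|_2^2}{V(r)} .
\]

\begin{prop}\label{p:osc}
Assume (a). For each $\varepsilon\in(0,1]$ there is $\delta\in(0,1)$ such that, for all $u\in\Dom(\Delta)$ and $r>0$,
\begin{equation}\label{e:small}
|u(x)-u(y)|\le\varepsilon[u]_r\qquad\text{if } d_1(x,y)<\delta r.
\end{equation}
Moreover,
\begin{equation}\label{e:osc}
|u(x)-u(y)|\le C[u]_r\qquad\text{if } d_1(x,y)<r.
\end{equation}
\end{prop}
\begin{proof}
Let $n\ge1$ be an integer and $\theta=1/(2nK^n)$. First suppose that $\theta r\ge1$, so that $[u]_r^2=\sE(u)+V(r)\|\Delta u\|_2^2$. Let $d_1(x,y)<\theta r$ and $u(x)>u(y)$. Apply Lemma \ref{l:escape} with radius $r/n$, to $u$ at $x$ and to $-u$ at $y$. Since $V(r/n)\le V(r)/n$, we get curves $\gamma_1$ from $x$ and $\gamma_2$ from $y$ with
\[
u\ge u(x)-\beta\ \text{ on }\gamma_1,\qquad u\le u(y)+\beta\ \text{ on }\gamma_2,\qquad\text{where }\beta=Cn^{-1/2}[u]_r .
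\]
Both curves join $B(x,\theta r)$ to $\sX\setminus B(x,K^n\theta r)$, because $r/n=2K^n\theta r$. Apply Lemma \ref{l:transfer}(ii) to the $n$ disjoint annuli $B(x,K^{j+1}\theta r)\setminus B(x,K^j\theta r)$, $0\le j<n$, and add:
\[
cn\,(u(x)-u(y)-2\beta)_+^2\le\sE(u)\le[u]_r^2 .
\]
Thus $u(x)-u(y)\le Cn^{-1/2}[u]_r$, with $C$ independent of $n$. Fix $n$ with $Cn^{-1/2}\le\varepsilon$, and put $\delta=\varepsilon^2\theta$. This proves \eqref{e:small} when $\theta r\ge1$.

If $\theta r<1$ and $d_1(x,y)<\delta r$, then \eqref{e:1d} gives
\[
|u(x)-u(y)|^2\le\varepsilon^2\theta r\,\sE(u)\le\varepsilon^2(r\wedge1)\sE(u)\le\varepsilon^2[u]_r^2 .
\]
Finally, \eqref{e:osc} follows from \eqref{e:small} with $\varepsilon=1$ by subdividing a geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(a) $\Rightarrow$ (b). Let $x\in\sX$, $r>0$ and $t=\Psi(r)$. We apply Proposition \ref{p:osc} three times, and then use the standard chaining arguments (see \cite[Section 3]{Bar1}).

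\smallskip\noindent\emph{Step 1: on-diagonal upper bound.}
Let $u=p_t(x,\cdot)$. By \eqref{e:spec}, $[u]_r^2\le u(x)/V(r)$. Since $\int u\,d\mu=1$, some $y\in B(x,r)$ has $u(y)\le C/V(r)$. By \eqref{e:osc},
\[
V(r)u(x)\le C+C\big(V(r)u(x)\big)^{1/2},
\]
so $V(r)u(x)\le C$. Using $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$, we conclude that
\begin{equation}\label{e:due}
p_t(x,y)\le C/V(r)\ \text{ for all }x,y,\qquad [p_t(x,\cdot)]_r\le C/V(r).
\end{equation}

\smallskip\noindent\emph{Step 2: displacement.}
By Lemmas \ref{l:transfer} and \ref{l:series}, there is a cutoff $\varphi$ for $B(x,r)\subset B(x,K_\varepsilon r)$ with $t\,\sE(\varphi)\le\varepsilon V(r)$. Let $u=P_t\varphi$. Since $(s+s^2)e^{-2s}\le s$ and $(1-e^{-s})^2\le s$ for $s\ge0$, the spectral theorem gives
\[
[u]_r^2\le\varepsilon,\qquad\|u-\varphi\|_2^2\le\varepsilon V(r).
\]
By the second bound, $u(y)\ge1-C\sqrt\varepsilon$ for some $y\in B(x,r)$. By the first bound and \eqref{e:osc}, $u(x)\ge1-C\sqrt\varepsilon$. Fixing a small $\varepsilon$ and writing $L=K_\varepsilon$, we obtain
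\begin{equation}\label{e:tail}
\bP_x(X_t\in B(x,Lr))\ge3/4 .
\end{equation}
Applying this to smaller radii shows that \eqref{e:tail} holds at all times $t\le\Psi(r)$.

\smallskip\noindent\emph{Step 3: near-diagonal lower bound.}
By \eqref{e:tail} and the Cauchy--Schwarz inequality,
\[
p_t(x,x)\ge p_{2t}(x,x)=\|p_t(x,\cdot)\|_2^2\ge\frac{(3/4)^2}{\mu(B(x,Lr))}\ge\frac c{V(r)} .
\]
Now \eqref{e:due} and \eqref{e:small}, with a small fixed $\varepsilon$, give $\delta\in(0,1)$ such that
\begin{equation}\label{e:nle}
p_t(x,y)\ge c/V(r)\qquad\text{if } d_1(x,y)<\delta r.
\end{equation}

\smallskip\noindent\emph{Step 4: the upper bound.}
Let $s>0$, and let $\tau$ be the exit time from $B(x,2Ls)$. By \eqref{e:tail} and the strong Markov property,
\[
\tfrac34\,\bP_x(\tau\le\Psi(s))\le\bP_x\big(X_{\Psi(s)}\notin B(x,Ls)\big)\le\tfrac14 .
\]
Hence $\bE_xe^{-\tau/\Psi(s)}\le\frac13+\frac1e=:e^{-a}$, where $a>0$. To leave $B(x,R)$, the process must complete $\lfloor R/(2Ls)\rfloor$ successive displacements of size $2Ls$. The strong Markov property and Markov's inequality therefore give
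\[
\bP_x(X_{t/2}\notin B(x,R))\le\inf_{s>0}\exp\Big(\frac t{\Psi(s)}-\frac{aR}{2Ls}+a\Big)=e^ae^{-\Phi(aR/(2L),t)} .
\]
Take $R=d_1(x,y)/2$ and write $p_t(x,y)=\int p_{t/2}(x,z)p_{t/2}(y,z)\,d\mu(z)$. Every $z$ lies outside $B(x,R)$ or outside $B(y,R)$. Also $p_{t/2}\le C/V(r)$ by \eqref{e:due}, since $\Psi^{-1}(t/2)\ge r/2$. Together with the last display, at $x$ and at $y$, this gives the upper bound in $\HK$.

\smallskip\noindent\emph{Step 5: the lower bound.}
Let $R=d_1(x,y)$ and $r_n=\Psi^{-1}(t/n)$. Let $n\ge1$ be the least integer with $3R<\delta nr_n$. It exists because $nr_n=\sqrt{nt}$ for large $n$. Divide a geodesic from $x$ to $y$ into $n$ equal parts. In the Chapman--Kolmogorov formula, restrict the $n-1$ intermediate points to the balls of radius $\delta r_n/3$ about the division points. By \eqref{e:nle}, for some constant $A>0$,
\[
p_t(x,y)\ge\big(c/V(r_n)\big)^n\big(cV(r_n)\big)^{n-1}\ge e^{-An}/V(r).
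\]
If $n\ge2$, then $s=r_{n-1}$ satisfies $t/\Psi(s)=n-1\le3R/(\delta s)$. This choice of $s$ shows that $A(n-1)\le\Phi(3(A+1)R/\delta,t)$, which is also true for $n=1$. The lower bound in $\HK$ follows.

\medskip\noindent
(b) $\Rightarrow$ (c). This is standard; for the Poincar\'e inequality we use the argument of Kusuoka and Stroock (see \cite[Section 5.5]{Sal}). Let $C_0$ be the constant in $\HK$. Fix $B=B(x,r)$, and now put $t=\Psi(2C_0r)$. By \eqref{e:Phi}, there is a constant $\kappa>0$ with
\begin{equation}\label{e:in}
p_t(y,z)\ge2\kappa/V(r)\qquad\text{for }y,z\in B.
\end{equation}
If $0<\rho\le2C_0r$ and $d_1(w,z)\ge Mr$, then \eqref{e:Phi} also gives
\begin{equation}\label{e:out}
p_{\Psi(\rho)}(w,z)\le\frac C{V(r)}\Big(\frac r\rho\Big)^de^{-Mr/(C_0\rho)}\le\frac{CM^{-d}}{V(r)}\le\frac\kappa{V(r)},
\end{equation}
once $M$ is fixed large enough. So $\varphi=(\kappa^{-1}V(r)p_t(x,\cdot)-1)_+\wedge1$ is a cutoff for $B\subset B(x,Mr)$. For $r\ge1$, \eqref{e:spec} gives $\sE(\varphi)\le CV(r)^2p_t(x,x)/t\le C$. This is $\capl$.

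Let $\tau$ be the exit time from $B(x,(M+1)r)$. The closure $Y$ of this ball is a compact metric graph. Let $Q_t$ and $q_t$ be the semigroup and kernel of its own (reflected) cable process. That process agrees with $X$ up to time $\tau$. So for $y,z\in B$, by \eqref{e:in} and \eqref{e:out},
\[
q_t(y,z)\ge p_t(y,z)-\bE_y\big[p_{t-\tau}(X_\tau,z);\,\tau<t\big]\ge\kappa/V(r).
\]
The spectral theorem on $Y$, with $1-e^{-s}\le s$ and $Q_t1=1$, now gives $\PI$:
\begin{align*}
t\,\sE(f;Y)\ge\int_Yf\,(f-Q_tf)\,d\mu&=\frac12\int_Y\int_Yq_t(y,z)|f(y)-f(z)|^2\,d\mu(y)\,d\mu(z)\\
&\ge c\int_B|f-f_B|^2\,d\mu .
\end{align*}

\noindent
(c) $\Rightarrow$ (d) is Proposition \ref{p:aqc}, and (d) $\Rightarrow$ (a) is Theorem \ref{t:qs}.
\end{proof}

It remains to pass to circle packings and discrete time. Besides the theorem of He and Schramm quoted in the introduction, we use the following published facts. None of them was used for Theorem \ref{t:main}.
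\begin{enumerate}[(F1)]
\item The ring lemma \cite{RS}: in the circle packing of a triangulation of bounded degree, tangent circles have uniformly comparable radii. So joining their centres gives a good embedding.
\item For a graph of polynomial growth with exponent $d\ge2$, the simple random walk satisfies the sub-Gaussian estimate with $d_w=d$ if and only if the cable process satisfies $\HK$. This is the transfer between graphs and cable systems of \cite{BB}, read with \cite[Theorems 2.15 and 2.16]{BBK}. It plays the same role in \cite{Mur1}.
\item A walk dimension always satisfies $d_w\ge2$ \cite{Bar2}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:cp}]
Under (a), $d_{\rm CP}$ is unbounded, because quasisymmetry preserves boundedness. Under (b), the walk is recurrent. In either case the carrier is $\bR^2$, and Theorem \ref{t:main} applies by (F1).

If $d_1$ and $d_\ell$ are quasisymmetric, then so are $d_\bG$ and $d_{\rm CP}$, by restriction and Lemma \ref{l:geom}(ii). Conversely, assume (a), and let $d_1(x,z)\ge4d_1(x,y)\ge4$. Choose vertices $x',z'$ within $d_1$-distance $1/2$ of $x,z$. Lemma \ref{l:geom}(iii) gives $|x-x'|+|z-z'|\le C|x-z|$. Both ends $v$ of an edge containing $y$ satisfy $d_\bG(x',v)\le d_\bG(x',z')$, and so $|x'-v|\le C|x'-z'|$. Hence $|x-y|\le C|x-z|$, and $d_1$ and $d_\ell$ are quasisymmetric by Lemma \ref{l:weak}.

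Thus (a) is equivalent to $\HK$. For $d\ge2$ we conclude by (F2). For $d<2$ both (a) and (b) fail, by Remark \ref{r:d} and (F3).
\end{proof}

\begin{thebibliography}{ABGN}

\bibitem[ABGN]{ABGN} O. Angel, M. T. Barlow, O. Gurel-Gurevich, A. Nachmias. Boundaries of planar graphs, via circle packings. \emph{Ann. Probab.} {\bf 44} (2016), 1956--1984.

\bibitem[Bar1]{Bar1} M. T. Barlow. Diffusions on fractals. \emph{Lecture Notes in Math.} {\bf 1690}, Springer, 1998, 1--121.

\bibitem[Bar2]{Bar2} M. T. Barlow. Which values of the volume growth and escape time exponent are possible for a graph? \emph{Rev. Mat. Iberoamericana} {\bf 20} (2004), 1--31.

\bibitem[BB]{BB} M. T. Barlow, R. F. Bass. Stability of parabolic Harnack inequalities. \emph{Trans. Amer. Math. Soc.} {\bf 356} (2004), 1501--1533.

\bibitem[BBK]{BBK} M. T. Barlow, R. F. Bass, T. Kumagai. Stability of parabolic Harnack inequalities on metric measure spaces. \emph{J. Math. Soc. Japan} {\bf 58} (2006), 485--519.

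\bibitem[BCK]{BCK} M. T. Barlow, T. Coulhon, T. Kumagai. Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs. \emph{Comm. Pure Appl. Math.} {\bf 58} (2005), 1642--1677.

\bibitem[BM]{BM} M. T. Barlow, M. Murugan. Stability of the elliptic Harnack inequality. \emph{Ann. of Math.} {\bf 187} (2018), 777--823.

\bibitem[EB]{EB} S. Eriksson-Bique. On the resistance conjecture. arXiv:2602.05477.

\bibitem[Fol]{Fol} M. Folz. Volume growth and stochastic completeness of graphs. \emph{Trans. Amer. Math. Soc.} {\bf 366} (2014), 2089--2119.

\bibitem[GJN]{GJN} O. Gurel-Gurevich, D. C. Jerison, A. Nachmias. The Dirichlet problem for orthodiagonal maps. arXiv:1906.01613.

\bibitem[HS]{HS} Z.-X. He, O. Schramm. Hyperbolic and parabolic packings. \emph{Discrete Comput. Geom.} {\bf 14} (1995), 123--149.

\bibitem[Hei]{Hei} J. Heinonen. \emph{Lectures on Analysis on Metric Spaces}. Springer, 2001.

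\bibitem[HK]{HK} J. Heinonen, P. Koskela. Quasiconformal maps in metric spaces with controlled geometry. \emph{Acta Math.} {\bf 181} (1998), 1--61.

\bibitem[KM]{KM} T. Kilpel\"ainen, J. Mal\'y. The Wiener test and potential estimates for quasilinear elliptic equations. \emph{Acta Math.} {\bf 172} (1994), 137--161.

\bibitem[Mur1]{Mur1} M. Murugan. Quasisymmetric uniformization and heat kernel estimates. \emph{Trans. Amer. Math. Soc.} {\bf 372} (2019), 4177--4209. arXiv:1803.11296.

\bibitem[Mur2]{Mur2} M. Murugan. A note on heat kernel estimates, resistance bounds and Poincar\'e inequality. arXiv:1809.00767.

\bibitem[RS]{RS} B. Rodin, D. Sullivan. The convergence of circle packings to the Riemann mapping. \emph{J. Differential Geom.} {\bf 26} (1987), 349--360.

\bibitem[Sal]{Sal} L. Saloff-Coste. \emph{Aspects of Sobolev-Type Inequalities}. Cambridge University Press, 2002.

\bibitem[Sko]{Sko} M. Skopenkov. The boundary value problem for discrete analytic functions. arXiv:1110.6737.

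\bibitem[St]{St} K.-T. Sturm. Analysis on local Dirichlet spaces III. The parabolic Harnack inequality. \emph{J. Math. Pures Appl.} {\bf 75} (1996), 273--297.

\bibitem[TV]{TV} P. Tukia, J. V\"ais\"al\"a. Quasisymmetric embeddings of metric spaces. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} {\bf 5} (1980), 97--114.

\end{thebibliography}

\end{document}
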